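\documentclass[aps,preprint,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{{\rm Tr}\,}
\begin{document}
\title{Ring Diagrams and the Off-shell Effect as Bounds on the Exact Equation of State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ring diagrams of a hot scalar field are proved to bound the thermodynamic potential of the full, lattice-regularized theory. For any stable polynomial interaction and any coupling, the ring formula with the exact self-energy is a lower bound. Its error is at most an integral over the phase shift of the propagator, with an optimal constant. For $\phi^4$ theory, under an explicit condition on the coupling, the exact potential lies between two computable ring sums: the quasi-particle sum above, and the off-shell sum with the self-consistent sunset self-energy below. For a hot massless field in $3+1$ dimensions at fixed cutoff the error of the latter is $O(\lambda^3|\ln\lambda|)$, which gives a nonperturbative proof of the $\lambda^{3/2}$ plasmon term. In $1+1$ dimensions the explicit bounds survive the continuum limit.
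\end{abstract}
\maketitle
\noindent{\bf PACS: 11.10.Wx, 11.15.Tk, 05.30.-d}

\section{Introduction}

The equation of state of a hot quantum field can rarely be computed exactly. Ordinary perturbation theory fails in the infrared when the particles are light, and one has to sum an infinite class of diagrams, the simplest being the rings \cite{kapusta}. Liao, Zhu and Zhuang \cite{liao} evaluated the ring sum for a frequency dependent self-energy. They obtained a quasi-particle part and an off-shell part, the latter governed by a phase shift as in the virial expansion \cite{beth}. The subject has since been developed mainly in $\Phi$-derivable form \cite{lw}. The two-loop entropy \cite{entropy} has been written as a generalized Beth-Uhlenbeck formula \cite{brb}, the effects of a width and of Landau damping have been studied \cite{width}, and the three-loop approximation to $\phi^4$ theory has been solved \cite{three}. The weak-coupling series for the $\phi^4$ pressure is known to order $\lambda^4\ln\lambda$ \cite{series}. Ring-like expressions have also been proposed for extracting free energies from exact imaginary-time correlators, with errors that are observed, but not proved, to have one sign \cite{meir}. None of these results bounds the contribution that is left out. Our aim is to give such a bound, and to show that the off-shell effect itself provides it.

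Some rigorous information is available. The Hartree potential is an upper bound by the variational principle \cite{feynman}. For the classical one-component plasma the Debye-H\"uckel ring energy is a lower bound \cite{mermin}. Lin and Lindsey \cite{lin} defined the Luttinger-Ward functional of a lattice field nonperturbatively, through entropy maximization. Semidefinite programs give numerical bounds on thermal averages \cite{boot}. Closest to our method, Brydges, Fr\"ohlich and Sokal proved the skeleton inequalities \cite{bfs1} and used them to control the $\phi^4$ propagator in two and three Euclidean dimensions \cite{bfs2}, see also \cite{later}.

We first show that the exact potential equals the dressed ring formula plus a remainder which lies between zero and a phase shift integral, Eqs.~(\ref{main1}) and (\ref{Bphase}). This holds at every coupling. We then prove for $\phi^4$ theory that a computable off-shell ring sum is a lower bound, Eq.~(\ref{main2}), and bound its error by terms of third order, Eq.~(\ref{main3}). The formulas are illustrated with $\phi^4$ and $\phi^3$ interactions.

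\section{Formulas}

We put a real scalar field on a periodic lattice with spacing $a$ in $d$ space directions, finite volume $V$, and spacing $a_\tau$ in the imaginary time interval of length $\beta=1/T$. We write $\int_x=a_\tau a^d\sum_x$, $\int_k=V^{-1}\sum_{\bf k}$ and $\Tr=T\sum_n\int_k$, and denote convolution in $x$ by a star. The thermodynamic potential per volume is defined by
\begin{equation}
e^{-\beta V\Omega}=\int\prod_x\Big({a^d\over2\pi a_\tau}\Big)^{1/2}d\phi_x\;e^{-S},\qquad
S=\int_x\Big[{1\over2}(\partial\phi)^2+{1\over2}m^2\phi^2+W(\phi)\Big].
\label{def}
\end{equation}
Here $\partial$ is the nearest-neighbour difference, $m^2$ is any real number, and $W$ is a polynomial of even degree at least four with positive leading coefficient. The eigenvalue of $-\partial^2$ at $P=(\omega_n,{\bf k})$ is called $P^2$, and its spatial part $\hat k^2$. For a free field of mass $M$ and for a general propagator $H$ we set
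\begin{equation}
C_M(P)={1\over P^2+M^2},\qquad g_M=\Tr C_M,\qquad
\Omega_G[H]={1\over2}\Tr\ln{a_\tau^2\over H(P)} .
\end{equation}
The function $C_M(x)$ is strictly positive and decreases with $M$. For $a_\tau\to0$ one has $\Omega_G[C_M]\to\int_kf\big((\hat k^2+M^2)^{1/2}\big)$, where
\begin{equation}
f(E)={E\over2}+T\ln\left(1-e^{-\beta E}\right).
\end{equation}

Let $\bar\phi=\langle\phi\rangle$, let $G$ be the exact connected propagator, and let $\Pi=G^{-1}-P^2-m^2$ be the exact self-energy. We also need its instantaneous part, the corresponding inverse propagator, and the mean potential energy,
\begin{equation}
\Pi_\infty=\langle W''\rangle,\qquad J(P)=P^2+m^2+\Pi_\infty,\qquad
U={1\over2}m^2\bar\phi^2+\langle W\rangle .
\end{equation}
With $S'=\delta S/\delta\phi$, integration by parts gives $\langle S'\rangle=0$ and, in momentum space, $\langle S'\phi\rangle=1$ and $\langle S'S'\rangle=J$. The Schwarz inequality then gives $JG\ge1$, and in particular $J>0$. Since
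\begin{equation}
S'=J*(\phi-\bar\phi)+w,\qquad w=W'-\langle W'\rangle-\Pi_\infty(\phi-\bar\phi),
\end{equation}
the same relations show that the Fourier transform $R(P)$ of $\langle w(x)w(0)\rangle$ equals $J^2G-J$, or
\begin{equation}
JG=1+R/J .
\label{JG}
\end{equation}

Consider now the vector $X=(a_\tau a^d)^{1/2}\phi$, which has ${\cal N}$ components and probability density $p\propto e^{-S}$. Its covariance matrix is $G$ and its Fisher matrix ${\cal F}=\langle\nabla\ln p\,(\nabla\ln p)^T\rangle$ is $J$. We bound its differential entropy $h=-\langle\ln p\rangle$ by two classical inequalities \cite{stam}. First, the Gaussian has the largest entropy at given covariance. Second, a smooth, rapidly decreasing density on $\mathbb R^{\cal N}$ obeys Stam's inequality $h\ge({\cal N}/2)\ln(2\pi e{\cal N}/{\rm tr}\,{\cal F})$. We apply the second to $J^{1/2}X$, whose Fisher matrix is the unit matrix and whose entropy is $h+{1\over2}\ln\det J$. The result is
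\begin{equation}
{1\over2}\sum_P\ln{2\pi e\over J(P)}\le h\le{1\over2}\sum_P\ln\big(2\pi e\,G(P)\big).
\label{hbound}
\end{equation}
On the other hand, (\ref{def}) and the definition of $\Pi$ give
\begin{equation}
\beta V\Omega=\langle S\rangle-h+{{\cal N}\over2}\ln(2\pi a_\tau^2),\qquad
\langle S\rangle={1\over2}\sum_P(1-\Pi G)+\beta VU .
\end{equation}
Calling $\beta VD$ the amount by which $h$ falls below its upper bound in (\ref{hbound}), we obtain our first result,
\begin{equation}
\Omega=\Omega_G[G]-{1\over2}\Tr\Pi G+U+D,\qquad
0\le D\le B\equiv{1\over2}\Tr\ln(JG).
\label{main1}
\end{equation}
No expansion has been made, and there is no restriction on the coupling, temperature or volume. The lower bound rests on the maximum entropy principle, which also underlies \cite{lin,meir}. The upper bound is what limits the error.

For a quartic polynomial, $U$ is fixed by $G$ and $\bar\phi$. Shifting the field and redefining $m^2$, we may take $W=\lambda\phi^4-j\phi$ up to a constant. The relation $\langle S'\phi\rangle=1$, summed over $P$, gives the Galitskii-Migdal type formula
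\begin{equation}
U={1\over4}\Tr\Pi G+{1\over4}m^2\bar\phi^2-{3\over4}j\bar\phi .
\end{equation}
For $j=0$ we thus have $\Omega=\Omega_G[G]-({1\over2}-{1\over4})\Tr\Pi G+D$. Apart from $D$ this is the ring formula of \cite{liao}, with the same symmetry factor $\gamma_s=1/4$, but with the exact self-energy and a dressed line in the subtraction term.

To identify $B$ with the off-shell effect we let $a_\tau\to0$ at fixed $a$ and $V$. The potential and the moments of the field converge to those of the quantum Hamiltonian by the Trotter and Feynman-Kac formulas \cite{simon}. Since $0\le R\le\beta V\langle w^2\rangle$ and $J\ge16n^2T^2$, Eq.~(\ref{JG}) shows that $\ln(JG)$ and $\Pi G=1-JG+\Pi_\infty G$ are $O(n^{-2})$ uniformly in $a_\tau$. Hence (\ref{main1}) holds in the limit by dominated convergence, with
\begin{equation}
\Omega_G[G]=\int_kf(E_\infty)-B,\qquad E_\infty^2=\hat k^2+m^2+\Pi_\infty .
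\label{OG}
\end{equation}

The Lehmann representation now reads
\begin{equation}
G(P)={\cal G}_k(\omega_n^2)+c_k\delta_{n0},\qquad
{\cal G}_k(\zeta)=\int_0^\infty{d\rho_k(\omega)\over\omega^2+\zeta},
\end{equation}
where $\rho_k$ is a probability measure by the canonical commutator. The elastic term $c_k\ge0$ comes from matrix elements between states of equal energy. Let $\delta(\omega,{\bf k})\in[0,\pi]$ be the phase of the retarded propagator ${\cal G}_k(-(\omega+i0)^2)$. Since ${\cal G}_k$ is a Stieltjes function with $\zeta{\cal G}_k\to1$ at infinity, its logarithm has the representation \cite{ad}
\begin{equation}
\ln\left[(\zeta+E_\infty^2){\cal G}_k(\zeta)\right]
=\int_0^\infty{d\omega\over\pi}\,{2\omega\over\omega^2+\zeta}
\left[\delta-\pi\theta(\omega-E_\infty)\right].
\end{equation}
We sum this over $\zeta=\omega_n^2$. The regions $\omega<E_\infty$ and $\omega>E_\infty$ each contribute with a fixed sign, and both the first contribution and the total are finite. Sum and integral may therefore be interchanged. Using $T\sum_n\omega/(\omega^2+\omega_n^2)=f'(\omega)$, we find
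\begin{equation}
B=\int_k\int_0^\infty{d\omega\over\pi}\Big({1\over2}+{1\over e^{\beta\omega}-1}\Big)
\left[\delta-\pi\theta(\omega-E_\infty)\right]
+{T\over2}\int_k\ln\Big(1+{c_k\over{\cal G}_k(0)}\Big).
\label{Bphase}
\end{equation}
If there is no elastic term, and $\delta=\pi\theta(\omega-E)+\phi_s$ is split into a pole part and a scattering phase shift as in \cite{liao}, this becomes
\begin{equation}
B=\int_k\Big[f(E_\infty)-f(E)+\int_0^\infty{d\omega\over\pi}f'(\omega)\phi_s(\omega,{\bf k})\Big].
\end{equation}

By (\ref{OG}), the frequency dependence of the self-energy lowers the logarithmic term of the potential by $B$. By (\ref{main1}), everything beyond the ring formula raises the potential, but by no more than $B$.

It is possible to bound $B$ without real-time information. The function $y/(1+\zeta y)$ is concave and increasing in $y=\omega^{-2}$, so Jensen's inequality gives $G(P)\le1/(\omega_n^2+E_{st}^2)$ with $E_{st}^2=1/G(0,{\bf k})$. Therefore
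\begin{equation}
B\le\int_k\left[f(E_\infty)-f(E_{st})\right],
\end{equation}
which involves only the static propagator and the number $\Pi_\infty$.

So far the exact propagator has been an input. We now remove it for $W=\lambda\phi^4$. Let $M>0$ be the unique solution of the Hartree equation, write $C=C_M$, and define the quasi-particle ring sum,
\begin{equation}
M^2=m^2+12\lambda g_M,\qquad \Omega_H=\Omega_G[C]-3\lambda g_M^2 .
\label{hartree}
\end{equation}
The off-shell ring sum is built on the map
\begin{equation}
F_s[H]=C+96s^2\,C*H^3*H,\qquad 0\le s\le\lambda ,
\end{equation}
where powers of $H$ are taken in position space. The iterates $C,F_s[C],F_s[F_s[C]],\dots$ are polynomials in $s^2$. Their coefficients are nonnegative, in position space and in momentum space, and do not decrease from one iterate to the next. Our only assumption is that {\it the iterates stay bounded at $s=\lambda$}; an explicit sufficient condition is given in (\ref{cond}).

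The limit $\bar G_s$ is then a power series in $s^2$ with nonnegative coefficients. It is continuous on $[0,\lambda]$, differentiable for $s<\lambda$, and solves the Dyson equation with the sunset self-energy,
\begin{equation}
\bar G_s(P)^{-1}=P^2+M^2+\bar\Pi_s(P),\qquad\bar\Pi_s(x)=-96s^2\bar G_s(x)^3 .
\label{dyson}
\end{equation}
The corresponding ring sum has the symmetry factor $\gamma_s=1/8$,
\begin{equation}
\Omega_{off}=\Omega_H+{1\over2}\Tr\ln\left(1+\bar\Pi_\lambda C\right)
-\Big({1\over2}-{1\over8}\Big)\Tr\bar\Pi_\lambda\bar G_\lambda .
\label{off}
\end{equation}
Equation (\ref{dyson}) makes the functional
\begin{equation}
\Psi_s[H]={1\over2}\Tr\Big(\ln{C\over H}+{H\over C}-1\Big)-12s^2\int_xH^4
\end{equation}
stationary. Moreover $\Psi_0[\bar G_0]=0$ and $\Psi_\lambda[\bar G_\lambda]=\Omega_{off}-\Omega_H$. Only the explicit dependence on $s$ contributes to $d\Psi_s[\bar G_s]/ds$, so that
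\begin{equation}
\Omega_{off}-\Omega_H=-24\int_0^\lambda ds\,s\int_x\bar G_s^4 .
\label{offint}
\end{equation}

To compare this with the exact theory, we replace $\lambda$ by $s$ and $m^2$ by $M^2-12sg_M$ in the action. This connects the free field of mass $M$ at $s=0$ with our theory at $s=\lambda$. Let $G_s$ and $u_s$ be the exact propagator and connected four-point function along this path, and let $\epsilon_s=G_s(x=0)-g_M$. The derivative of the potential is
\begin{equation}
\langle\phi^4\rangle-6g_M\langle\phi^2\rangle=3\epsilon_s^2-3g_M^2+u_s(0,0,0,0),
\end{equation}
and hence
\begin{equation}
\Omega-\Omega_H=\int_0^\lambda ds\left[3\epsilon_s^2+u_s(0,0,0,0)\right].
\label{exactint}
\end{equation}
The action is linear in $s$, so the potential is concave in $s$ and lies below its tangent at $s=0$. This is the variational bound $\Omega\le\Omega_H$.

For the other direction we use the Griffiths, Lebowitz and skeleton inequalities, in the form given in \cite{bfs1,bfs2}. They hold on any finite lattice for a one-component field with ferromagnetic pair couplings, interaction $s\phi^4$, a mass term of either sign and no external field. In our normalization they state that $G_s(x)\ge0$ and
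\begin{eqnarray}
0\ \ge\ u_s(x_1,x_2,x_3,x_4)&\ge&-24s\int_z\prod_{i=1}^4G_s(x_i-z),
\label{sk1}\\
u_s(0,0,0,0)&\le&-24s\int_xG_s^4+864s^2\int_x\int_yG_s(x)^2G_s(x-y)^2G_s(y)^2 .
\label{sk2}
\end{eqnarray}

Along the path $J=P^2+M_s^2$ with $M_s^2=M^2+12s\epsilon_s$, which is positive because $J>0$. The relation $\langle S'\phi\rangle=1$ becomes
\begin{equation}
G_s=C_{M_s}+C_{M_s}*v_s,\qquad v_s(x)=-4s\,u_s(x,x,x,0),
\end{equation}
and (\ref{sk1}) gives $0\le v_s\le96s^2G_s^3*G_s$. In particular $G_s(x)\ge C_{M_s}(x)$. If $M_s$ were smaller than $M$, this inequality at $x=0$ would give $\epsilon_s>0$, contradicting the definition of $M_s$. Thus $M_s\ge M$ and $\epsilon_s\ge0$. Since then $C_{M_s}(x)\le C(x)$, we have at every site
\begin{equation}
C_{M_s}\le G_s\le F_s[G_s].
\label{sub}
\end{equation}

We next use continuity in the coupling, an idea taken from \cite{bfs2}. Fix $0<t\le\lambda$. At $s=0$ we have $G_0=C<\bar G_t$ at every site. Suppose that this strict inequality fails for the first time at some $s<t$. Then $G_s\le\bar G_t$ everywhere, with equality at some site. But $F_s$ is monotone on nonnegative functions, so at every site
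\begin{equation}
G_s\le F_s[G_s]\le F_s[\bar G_t]<F_t[\bar G_t]=\bar G_t ,
\end{equation}
which is a contradiction. Letting $s\to t$, we conclude that
\begin{equation}
G_t(x)\le\bar G_t(x),\qquad0\le t\le\lambda .
\label{comp}
\end{equation}
By (\ref{sk1}) and (\ref{comp}), the integrand of (\ref{exactint}) is at least $-24s\int_x\bar G_s^4$. Comparison with (\ref{offint}) gives our second result,
\begin{equation}
\Omega_{off}\ \le\ \Omega\ \le\ \Omega_H .
\label{main2}
\end{equation}
The off-shell correction $\Omega_{off}-\Omega_H$ thus has the same sign as the exact correction to the quasi-particle gas, and is never smaller in magnitude. Note that (\ref{off}) differs from the three-loop approximation of \cite{three} in keeping the tadpole at its Hartree value. This choice is what gives $M_s\ge M$ and (\ref{sub}).

It remains to make the assumption and the error explicit. Define
\begin{equation}
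I_r(\mu)=\int_xC_\mu(x)^r,\qquad
I_\triangle(\mu)=\int_x\int_yC_\mu(x)^2C_\mu(x-y)^2C_\mu(y)^2 ,
\end{equation}
and suppose that there is a mass $\mu>0$ with
\begin{equation}
\mu^2+96\lambda^2I_3(\mu)\le M^2 .
\label{cond}
\end{equation}
If $0\le H(P)\le C_\mu(P)$, the Fourier transform of $H^3$ lies between zero and $I_3(\mu)$. Then
\begin{equation}
F_s[H](P)\le C(P)\left[1+(M^2-\mu^2)C_\mu(P)\right]=C_\mu(P).
\end{equation}
By induction the iterates are bounded, so (\ref{main2}) holds, and $\bar G_s(P)\le C_\mu(P)$.

Any vacuum graph with lines $G_s$ is now at most the same graph with lines $\bar G_s$, by (\ref{comp}) and positivity in position space. That graph is in turn at most the graph with lines $C_\mu$, by positivity in momentum space. In particular $\epsilon_s\le g_\mu-g_M$, so that
\begin{equation}
M_s^2\le\nu^2\equiv M^2+12\lambda(g_\mu-g_M),
\end{equation}
and $G_s(x)\ge C_\nu(x)$ by (\ref{sub}). Inserting these bounds into (\ref{offint}), (\ref{exactint}) and (\ref{sk2}), we obtain
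\begin{eqnarray}
-12\lambda^2I_4(\mu)&\le&\Omega_{off}-\Omega_H\ \le\ \Omega-\Omega_H\nonumber\\
&\le&-12\lambda^2I_4(\nu)+288\lambda^3I_\triangle(\mu)+3\lambda(g_\mu-g_M)^2 .
\label{main3}
\end{eqnarray}
The two ends contain only free propagators, and at fixed $M$ and with the largest allowed $\mu$ they agree through second order. Summing $C_\nu\le G\le\bar G_\lambda$ over $x$ also encloses the exact static mass,
\begin{equation}
\mu^2\le G(P=0)^{-1}\le\nu^2 .
\label{mass}
\end{equation}
The constants do not depend on the lattice. The explicit bounds therefore pass to any limit of $V$, $a_\tau$ and $a$ in which the integrals converge and (\ref{cond}) holds strictly.

\section{Examples}

We first ask where $D$ lies in the interval allowed by (\ref{main1}). On a fixed lattice with $m^2>0$, the leading order follows from ordinary perturbation theory. The sum $U+D$ is the Luttinger-Ward functional, including its classical part. It counts a skeleton with two vertices once, while $U$ counts it twice.

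For $W=\lambda\phi^4$ this skeleton is $-12\lambda^2I_4(m)$, and $R(x)\simeq96\lambda^2C_m^3$ in (\ref{JG}). Hence
\begin{equation}
D\simeq12\lambda^2I_4(m),\qquad B\simeq48\lambda^2I_4(m),\qquad D/B\to1/4 .
\end{equation}
A cubic interaction has to be stabilized. We take $W=\kappa\phi^3+\lambda\phi^4$ and let $\kappa\to0$ at fixed $\lambda/\kappa^2>1/(2m^2)$, so that $\phi=0$ is the only global minimum of the action. The leading skeleton with two vertices is $-3\kappa^2I_3(m)$, and $R(x)\simeq18\kappa^2C_m^2$. Hence
\begin{equation}
D\simeq3\kappa^2I_3(m),\qquad B\simeq9\kappa^2I_3(m),\qquad D/B\to1/3 .
\end{equation}
The bubble self-energy thus enters $U+D$ as $({1\over3}-{1\over6})\Tr\Pi G$. The factor $\gamma_s=1/6$ of \cite{liao} corresponds to the point $D=B/3$ of our interval.

At strong coupling the upper end is approached. Take a single site with $S=\lambda(X^2-1)^2$ and $\lambda\to\infty$. Laplace's method gives $G\to1$, $J/(8\lambda)\to1$ and $h=\ln2+{1\over2}\ln(2\pi e/8\lambda)+o(1)$. In units with $\beta V=1$,
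\begin{equation}
B={1\over2}\ln(8\lambda)+o(1),\qquad D=B-\ln2+o(1).
\end{equation}
The bound $D\le B$ therefore cannot be replaced by $D\le cB$ with any $c<1$, even for $\phi^4$ theory.

We now turn to the case for which ring diagrams are usually introduced, the hot massless $\phi^4$ theory in $d=3$. We take $a_\tau\to0$ and $V\to\infty$, and keep $a$ and $T>0$ fixed. The constants in the estimates below may depend on $a$ and $T$. The massless tadpole is
\begin{equation}
g_0=g_{vac}+\Delta,\qquad g_{vac}=\int_k{1\over2|\hat k|},\qquad
\Delta=\int_k{1\over|\hat k|}\,{1\over e^{\beta|\hat k|}-1} .
\end{equation}
We cancel its vacuum part by choosing $m^2=-12\lambda g_{vac}+O(\lambda^2)$, which leaves room for higher counterterms. The bare mass squared is negative, so the action is not convex.

For small $M$ the static mode gives $g_M=g_0-TM/4\pi+O(M^2)$. The Hartree equation (\ref{hartree}) then becomes
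\begin{equation}
M^2=12\lambda\Delta-{3\lambda TM\over\pi}+O(\lambda^2),
\label{M}
\end{equation}
and $M$ is of order $\lambda^{1/2}$.

Let $b(P)$ be the Fourier transform of $C_\mu(x)^2$, with $0<\mu\le T$. The propagator is at most $c/(k^2+\mu^2)$ for $n=0$ and $c/n^2$ otherwise. One convolution shows that $b\le c'/(|{\bf k}|+\mu)$ for $n=0$ and $b\le c'/n^2$ otherwise. For small $\mu$ it follows that
\begin{eqnarray}
&&I_2=b(0)=O(1/\mu),\qquad I_3=\Tr C_\mu b=O(|\ln\mu|),\nonumber\\
&&I_4=\Tr b^2=O(1),\qquad I_\triangle=\Tr b^3=O(|\ln\mu|).
\end{eqnarray}
Furthermore $-\partial g_\mu/\partial\mu^2=I_2$ and $-\partial I_4/\partial\mu^2=4\int_xC_\mu^3\,(C_\mu*C_\mu)\le4I_2I_3$.

Choose $\mu^2=M^2-96\lambda^2I_3(M/2)$. For small $\lambda$ we have $\mu>M/2$, so (\ref{cond}) holds strictly. With $\ell=|\ln\lambda|$, the estimates above give
\begin{eqnarray}
&&M^2-\mu^2=O(\lambda^2\ell),\qquad g_\mu-g_M=O(\lambda^{3/2}\ell),\nonumber\\
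&&\nu^2-M^2=O(\lambda^{5/2}\ell),\qquad I_4(\mu)-I_4(\nu)=O(\lambda^{3/2}\ell^2).
\end{eqnarray}
The two ends of (\ref{main3}) thus differ by $O(\lambda^3\ell)$. This bounds $\Omega-\Omega_{off}$, and together with (\ref{mass}) it gives
\begin{equation}
\Omega=\Omega_H-12\lambda^2I_4(M)+O(\lambda^3\ell),\qquad
G(P=0)^{-1}=M^2+O(\lambda^2\ell).
\label{hot}
\end{equation}
The resummed expression therefore reproduces the exact potential through order $\lambda^{5/2}$. Neither higher diagrams nor nonperturbative effects can change it at this accuracy.

To display the first terms, we integrate $\partial\Omega_G[C_M]/\partial M^2=g_M/2$,
\begin{equation}
\Omega_H=\Omega_G[C_0]+{1\over2}g_0M^2-3\lambda g_M^2-{TM^3\over12\pi}+O(\lambda^2).
\end{equation}
With $M^2=12\lambda(g_M-g_{vac})+O(\lambda^2)$, the second and third terms add up to $3\lambda[\Delta^2-g_{vac}^2-(g_M-g_0)^2]+O(\lambda^2)$, and $(g_M-g_0)^2=O(\lambda)$. Up to a temperature independent constant, (\ref{M}) and (\ref{hot}) then give
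\begin{equation}
\Omega=T\int_k\ln\big(1-e^{-\beta|\hat k|}\big)+3\lambda\Delta^2
-{T\over12\pi}(12\lambda\Delta)^{3/2}+O(\lambda^2).
\end{equation}
For $aT\to0$ one has $\Delta\to T^2/12$, and the three terms tend to the familiar $-\pi^2T^4/90$, $\lambda T^4/48$ and $-\lambda^{3/2}T^4/12\pi$ \cite{kapusta}. These coefficients have long been known from formal resummation. What is added here is a proof that the expansion describes the functional integral, with an explicit error at finite coupling.

Finally we consider $d=1$, where the cutoff can be removed. Holding $M$ fixed amounts to normal ordering the interaction. The quantities $I_3$, $I_4$, $I_\triangle$ and $g_\mu-g_M$ have finite continuum limits at every temperature, so the explicit bounds in (\ref{main3}) and (\ref{mass}) apply to the continuum theory.

At $T=0$ one has $C_\mu(x)=K_0(\mu|x|)/2\pi$, and the integrals are known \cite{bessel},
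\begin{equation}
I_3={0.014843\ldots\over\mu^2},\qquad I_4={7\zeta(3)\over64\pi^3\mu^2},\qquad
I_\triangle={3\zeta(3)\over256\pi^4\mu^4},\qquad g_\mu-g_M={1\over4\pi}\ln{M^2\over\mu^2} .
\end{equation}
Condition (\ref{cond}) holds for $\lambda/M^2\le0.418$ with $2\mu^2=M^2+(M^4-5.70\lambda^2)^{1/2}$. At $\lambda/M^2=0.1$, for example, $\mu^2\simeq0.98554M^2$ and $\nu^2\simeq1.00139M^2$, and (\ref{main3}) gives
\begin{equation}
-5.17\times10^{-4}\le{\Omega-\Omega_H\over M^2}\le-4.64\times10^{-4}.
\end{equation}
The whole correction to the quasi-particle gas is fixed to within $6\%$ of its central value.

\section{Conclusions}

We have turned the ring resummation of a hot scalar field into inequalities for the full theory. With the exact self-energy, the ring formula is a lower bound on the thermodynamic potential at every coupling. All that it omits is bounded by the phase shift integral $B$, and the constant in this bound is optimal. For $\phi^4$ theory the exact potential lies between the off-shell and the quasi-particle ring sums whenever the sunset iteration converges. Under the condition (\ref{cond}), the error of the off-shell sum is bounded by explicit terms of third order. For a hot massless field this establishes the resummed potential through order $\lambda^{5/2}$, including the plasmon term.

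The bounds refer to the potential with its zero-point part, and bounds on pressure differences follow by subtraction. In $3+1$ dimensions they depend on the cutoff, and we have not proved estimates uniform in it. The computable bounds use the ferromagnetic structure of $\phi^4$ theory. The entropy inequalities (\ref{hbound}) need only a smooth positive weight, which suggests applying them next to the mesonic effective actions of quark models.

\end{document}
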